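\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bk}{\mathbf k}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\fko}{\mathfrak o}
\newcommand{\fkG}{\mathfrak G}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\good}{\mathrm{good}}

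\begin{document}

\title[Good position slices for all conjugacy classes]{Good position slices for all conjugacy classes and strata of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tilde G$ be an affine algebraic group with reductive identity component $G$, in any characteristic. We show that every $G$-conjugacy class in $\tilde G$ is met in a finite nonempty set by the slice of some good position element of the twisted Weyl group. This was known for unipotent classes, and for connected groups in good characteristic, by case-by-case computation. Our proof is uniform and uses the Bruhat--Tits building. It also gives a new proof that the number of unipotent classes is finite. For connected groups, we show that the Bruhat cells and the slices met by a class depend only on its Lusztig stratum, and we determine a slice for each stratum.
\end{abstract}

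\maketitle

\section{Introduction}

\subsection{Overview}
Let $G$ be a connected reductive group over an algebraically closed field $\Bk$, with Weyl group $W$. Steinberg \cite{St} attached to a Coxeter element a slice which meets the regular conjugacy classes. Sevostyanov \cite{Se1} and He--Lusztig \cite{HL} attached slices to other elements of $W$, and their cross-section theorems were extended by Malten \cite{Ma}, Duan \cite{Du} and Nie--Tan--Yu \cite{NTY}. Such a slice is \emph{strictly transversal} to an orbit if it meets the orbit and has complementary dimension. The question is which orbits have a strictly transversal slice.

There are two general results. Sevostyanov \cite{Se2} treated all orbits of a connected group in good characteristic. Duan \cite[Theorem 1.2]{Du} treated the unipotent orbits in every characteristic, allowing disconnected groups; he used the good position elements of He--Nie \cite{HN} and braids lifting them. Both authors start from Lusztig's correspondence between classes in $W$ and orbits in $G$ \cite{Lu11,Lu12,Lu15}. They then compare dimensions type by type, with a computer for the exceptional groups.

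In this paper we treat all orbits, in all components and all characteristics. We use neither Lusztig's correspondence nor any classification. Instead, the Weyl group element is read off from the action of the orbit on the building of $G$ over $\Bk((\varpi))$. We look for the least angle through which a point of the orbit closure can turn a direction normal to its fixed set. An extremal direction produces a rotation in the Weyl group. Minimality of the angle then gives a finiteness statement, which reduces the problem to a component of the normalizer of a Levi subgroup. The argument is in the spirit of the optimization arguments of Kempf \cite{Ke} and Langton \cite{La}. The displacement function on $\BR\otimes X_*(T)$ plays a related role in \cite{HN}.

We then turn to Lusztig's strata \cite{Lu15}. By a second, cohomological argument we show that the orbits in one stratum meet the same Bruhat cells and the same slices. This identifies the slice of an orbit in the connected case.

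\subsection{Main results}
Let $\tilde G$ be an affine algebraic group over $\Bk$ with reductive identity component $G$, and let $p\ge0$ be the characteristic of $\Bk$. Let $D$ be \emph{any} connected component of $\tilde G$. An orbit always means a $G$-orbit under conjugation. We refer to \S2.1 for good pairs $(w,R^+)$, the slice $S(w)\subset D$, the group $N_w$ and the number $l_{\good}(w)$.

\begin{theorem}\label{A}
Let $\CO$ be any orbit in $D$. There is a good pair $(w,R^+)$ with the following properties.

(1) Conjugation gives an isomorphism $N_w\times S(w)\to N_wS(w)N_w$.

(2) The conjugation map $G\times S(w)\to D$ is flat. It is smooth unless $p$ divides the order of $w$ on $X_*(T)$. The map $G\times TS(w)\to D$ is always smooth.

(3) The intersection $S(w)\cap\CO$ is finite and nonempty, and
\[
\codim_D\CO=\dim S(w)=l_{\good}(w)+\dim T^w .
\]
\end{theorem}

Parts (1) and (2) hold for every good pair. They are variants of results in \cite{Se1,Du,Ma,NTY}, and we include short proofs. The restriction on $p$ in (2) cannot be dropped (Example \ref{ex}). The new assertion is (3). Its proof also gives the following.

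\begin{corollary}\label{B}
The elements of $D$ with a given characteristic polynomial in a faithful representation of $\tilde G$ form finitely many orbits. In particular, there are finitely many unipotent orbits.
\end{corollary}

This is a theorem of Lusztig \cite{Lu76}, extended to disconnected groups by Spaltenstein \cite{Sp}. Lusztig's proof uses representations of finite reductive groups. In \cite{Lu17} he describes it as, to his knowledge, the only proof that avoids classification.

Our second theorem concerns $D=G$. We refer to \S2.3 for strata and for the map ${}'\Phi$ from conjugacy classes of $W$ to strata. Let $B$ be a Borel subgroup.

\begin{theorem}\label{C}
(1) For every $y\in W$ and every good pair, the union of the orbits meeting $ByB$ and the union of the orbits meeting $S(w)$ are unions of strata. The strata that occur do not depend on $\Bk$.

Assume now that $G$ is almost simple, and let $\CC$ be a conjugacy class of $W$.

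(2) If $y$ has minimal length in $\CC$, then the orbits of least dimension meeting $ByB$ are exactly the orbits in the stratum ${}'\Phi(\CC)$.

(3) Let $\CC$ be the most elliptic class in ${}'\Phi^{-1}(\Sigma)$ for a stratum $\Sigma$, and let $(w,R^+)$ be any good pair with $w\in\CC$. Then an orbit meets $S(w)$ in a finite nonempty set if and only if it lies in $\Sigma$.
\end{theorem}

Part (2) is stated in \cite[Theorem 5.2]{Lu15}. There it is checked by computer for exceptional groups, and the proof for classical groups is only announced (see also \cite{Ca}). It is an input of \cite{Se2}, which gives (3) in good characteristic.

Theorem \ref{A} and Theorem \ref{C}(1) are proved uniformly. Parts (2) and (3) of Theorem \ref{C} also use the case-by-case results on unipotent orbits recalled in \S2.3. We do not prove that the class of $w$ in Theorem \ref{A} is unique, and we do not describe it in terms of strata when $D\ne G$.

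\section{Preliminaries}

\subsection{Good position elements and their slices}
Fix a maximal torus $T\subset G$, with root system $R$ and Weyl group $W$. Let $W_D=N_D(T)/T$. This is a coset of $W$ in the finite group $N_{\tilde G}(T)/T$. We write $\dot w\in D$ for a representative of $w\in W_D$. Give $V=\BR\otimes X_*(T)$ an inner product invariant under this finite group. For $\theta\in(0,\pi]\cup\{2\pi\}$ set
\[
V_w^\theta=\{v\in V\mid wv+w^{-1}v=2\cos\theta\cdot v\}.
\]
We call $\theta$ an \emph{angle} of $w$ if $V_w^\theta\ne0$. For $\alpha\in R$, let $\theta_w(\alpha)$ be the least $\theta$ such that $\alpha$ does not vanish on $V_w^\theta$. The function $\theta_w$ is $w$-invariant. It equals $2\pi$ exactly on the set $R^w$ of roots fixed by $w$.

\begin{definition}
Let $w\in W_D$ and let $R^+\subset R$ be a positive system. Then $(w,R^+)$ is a \emph{good pair} if there are vectors $x_\theta\in V_w^\theta$ such that $\alpha(x_\theta)>0$ for all $\alpha\in R^+$ with $\theta_w(\alpha)=\theta$.
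\end{definition}

Generic vectors $x_\theta$ define such an $R^+$ for any $w$. By taking partial sums of $\sum_j\epsilon^jx_{\theta_j}$, with $\theta_1<\theta_2<\cdots$, one sees that this is good position in the sense of \cite[\S5.2]{HN}, with the fixed space placed last. By \cite[\S3.1]{Du}, the corresponding good position braid has length
\[
l_{\good}(w)=\frac1{2\pi}\sum_{\alpha\in R}\theta_w(\alpha).
\]

Let $(w,R^+)$ be a good pair. Let $P_w\supset T$ be the parabolic subgroup with roots $R^+\cup R^w$, and let $N_w$ be its unipotent radical. Let $A_w=(T^w)^\circ$. Let $L_w$ be generated by $A_w$ and the root subgroups $U_\alpha$ with $\alpha\in R^w$. It is connected reductive with maximal torus $A_w$, and $TL_w$ is a Levi subgroup of $P_w$. Let $U^w$ be generated by the $U_\alpha$ with $\alpha>0>w^{-1}\alpha$. Define
\[
S(w)=U^wL_w\dot w,\qquad \Omega(w)=P_w\dot wP_w .
\]
Thus $S(w)$ is a connected component of the enlarged slice of \cite[\S4.1]{Du}. A superscript $L$ will indicate the same objects for a subgroup $L\supset T$.

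For $x\in V$, let $P(x)=L(x)N(x)$ be the parabolic subgroup with roots $\{\alpha\mid\alpha(x)\ge0\}$. Here $N(x)$ is the unipotent radical and $L(x)\supset T$ is a Levi subgroup.

\subsection{The building}\label{s:building}
In this subsection $G$ is semisimple. Let $K=\Bk((\varpi))$ and $\fko=\Bk[[\varpi]]$, and let $\CX$ be the Bruhat--Tits building of $G(K)$. We use the following standard facts from \cite{BT} and \cite[Part II]{BH}.

(B1) The building is a complete CAT(0) space, and its spaces of directions are CAT(1). In particular, an angle of a triangle is at most the comparison angle. The group $\tilde G(K)$ acts by cellular isometries. An element has a fixed point if and only if it generates a bounded subgroup. Its fixed set is convex and is a subcomplex of the barycentric subdivision. An element without fixed points translates a geodesic line in every nonempty closed convex subset that it preserves (see \cite{Br} and \cite[II.6.2, II.6.8]{BH}).

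(B2) Identify $V$ with the apartment of $T$, so that $U_\alpha(\varpi^j\fko)$ fixes the half-space $\alpha+j\ge0$. The origin $o$ has stabilizer $\tilde G(\fko)$. This group acts on the directions at $o$ through $\tilde G(\Bk)$, and $P(x)$ fixes the direction of $x$. For an alcove $C\subset V$, the Iwahori subgroup $I_C$ is generated by $T(\fko)$ and the $U_\alpha(\varpi^j\fko)$ with $\alpha+j>0$ on $C$. It fixes $\overline C$ pointwise, and $D(K)=I_C\,N_D(T)(K)\,I_C$.

(B3) Let $L=L(x)$ and $N=N(x)$. Let $\mathfrak z\subset V$ be the common kernel of the roots of $L$. The subset $\CX_L=L(K)V$ is closed and convex. It is the product of $\mathfrak z$ and the building of the derived group of $L$, so $y+v$ is defined for $y\in\CX_L$ and $v\in\mathfrak z$. We have $\CX=N(K)\CX_L$. Given $u\in N(K)$ and a point $y$ in an apartment of $\CX_L$, the element $u$ fixes a neighbourhood of $y+rx$ in that apartment for $r\gg0$.

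If an isometry $s$ does not fix $y$, its \emph{turning angle} at $y$ is
\[
\tau_s(y)=\pi-\angle_y(s^{-1}y,sy).
\]
An element $w$ has turning angle $\theta$ at each nonzero point of $V_w^\theta$, for $\theta\le\pi$. A translation has turning angle $0$. Suppose that two Euclidean isometries have displacements $a_1,a_2>0$ and turning angles $\tau_1,\tau_2$ at given points. Then the turning angle $\tau$ of their product satisfies
\begin{equation}\label{average}
(a_1^2+a_2^2)\cos\tau=a_1^2\cos\tau_1+a_2^2\cos\tau_2 .
\end{equation}

\subsection{Strata and Lusztig's map}\label{s:strata}
In this subsection $D=G$. Nothing here is used before \S5. Let $\CB$ be the variety of Borel subgroups. For $g\in G$, let $\CB_g\subset\CB$ consist of those containing $g$, and let $d_g=\dim\CB_g$. We use $\ell$-adic (co)homology and ignore Tate twists.

(S1) \cite[2.1--2.4]{Lu15}. The orbit of $g$ has dimension $2\dim\CB-2d_g$. The image $E(g)$ of $H_{2d_g}(\CB_g)\to H_{2d_g}(\CB)$ is an irreducible $W$-module. It occurs once in the $d_g$-th symmetric power of the reflection representation, and in no lower one. The \emph{strata} are the fibers of $g\mapsto E(g)$. The set of modules $E(g)$ does not depend on $\Bk$, so we may speak of the same stratum in different characteristics.

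Assume for the rest of this subsection that $G$ is almost simple.

(S2) \cite[1.5, 2.5]{Lu15}. Every stratum contains a unipotent orbit in some characteristic. If it contains one in characteristic $0$, it contains one in all characteristics. Two strata with the same value of $d_g$ contain unipotent orbits in a common characteristic. Indeed, outside type $E_8$ one characteristic works for all strata. In type $E_8$, the strata which require $p=2$ have $d_g=10,14,24,32$, and the one which requires $p=3$ has $d_g=12$.

(S3) \cite[Theorem 0.4]{Lu11}, \cite[Theorem 1.3]{Lu12}. Let $y$ have minimal length in a class $\CC\subset W$. One of the unipotent orbits meeting $ByB$ lies in the closure of all the others. It depends only on $\CC$ and is denoted by $\Phi(\CC)$. The stratum ${}'\Phi(\CC)$ of \cite[4.1]{Lu15} is the stratum of $\Phi(\CC)$ in a suitable characteristic. One takes a characteristic in which this stratum is not that of a unipotent orbit of characteristic $0$, if there is such a characteristic, and any characteristic otherwise.

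(S4) \cite[\S3.3]{Du}. The \emph{most elliptic} class in ${}'\Phi^{-1}(\Sigma)$ is the one for which $\dim T^w$ is least. For $w$ in this class, the orbits in $\Sigma$ have codimension $l_{\good}(w)+\dim T^w$.

\section{Slices from rotations}

In this section we build $S(w)$ one angle at a time. The decomposition of a unipotent radical into sectors goes back to \cite{Se1}.

\subsection{Rotation pairs}
\begin{definition}
A \emph{rotation pair of angle} $\theta\in(0,\pi]$ consists of $w\in W_D$ and a unit vector $x\in V_w^\theta$ such that every root vanishing at $x$ vanishes on $\Pi=\BR x+\BR wx$.
\end{definition}

Fix such a pair and write $P=LN$ for $P(x)=L(x)N(x)$. Then $\dot w$ normalizes $L$, and $L\dot w$ is a component of the group generated by $L$ and $\dot w$. Let $N^w\subset N$ be generated by the $U_\alpha$ with $\alpha(x)>0>\alpha(wx)$. It is normalized by $L$. Set
\[
S(w,x)=N^wL\dot w,\qquad\Omega(w,x)=P\dot wP .
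\]
By the Bruhat decomposition, multiplication identifies $\Omega(w,x)$ with $N^w\times L\dot w\times N$. The projection to $L\dot w$ is invariant under conjugation by $N$. Let $R_L$ be the root system of $L$.

\begin{lemma}\label{onelevel}
(a) Conjugation gives an isomorphism $N\times S(w,x)\to\Omega(w,x)$.

(b) The conjugation map $G\times S(w,x)\to D$ is smooth.

(c) We have $\dim N^w=\frac\theta{2\pi}|R\setminus R_L|$.
\end{lemma}

\begin{proof}
Choose $\zeta\in\Pi\otimes\mathbb C$ with imaginary part $x$ and $w^{-1}\zeta=e^{i\theta}\zeta$. For $\alpha\notin R_L$ let $a(\alpha)$ be the argument of $\alpha(\zeta)$. Then $a(w\alpha)=a(\alpha)+\theta$, and $a(\alpha)\notin\pi\mathbb Z+\theta\mathbb Z$. For an interval of length at most $\pi$, the roots with $b<a(\alpha)<b'$ define a unipotent group $N(b,b')$. Conjugation by any $m\in L\dot w$ sends it to $N(b+\theta,b'+\theta)$. We have $N=N(0,\pi)$ and $N^w=N(0,\theta)$.

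Along a $w$-orbit of $j$ roots, the argument goes round the circle $j\theta/2\pi$ times. It visits $(0,\theta)$ once in each round. This proves (c).

(a) Define $\sigma:\Omega(w,x)\to\Omega(w,x)$ by $\sigma(umn)=num$. It conjugates $umn$ by $n$. Suppose that $n\in N(0,b)$. If $b\le\theta$, then $num\in S(w,x)$. Otherwise $nu=u'n'$ with $u'\in N^w$ and $n'\in N(\theta,b)$, so $num\in N^wmN(0,b-\theta)$. Hence a power of $\sigma$ takes values in $S(w,x)$. This gives a morphism which is a section of $N\times S(w,x)\to\Omega(w,x)$. A section is a closed immersion, and both varieties are irreducible of the same dimension. So it is an isomorphism.

(b) By (a), it is enough to show that $G\times\Omega(w,x)\to D$ is smooth at $(1,s)$ for $s=um\in S(w,x)$. The image of the differential contains $(1-\mathrm{Ad}\,s)\mathfrak g+\mathfrak p$. Let $\xi\ne0$ in $\mathfrak g^*$ annihilate this space. Then $m\xi=u^{-1}\xi$, and the weights of $\xi$ are roots of $N$. Let $b\in(0,\pi)$ be the largest argument of these weights. Then $m\xi$ has a weight of argument $b+\theta<2\pi$. All weights of $u^{-1}\xi$ have argument in $(0,\max(b,\theta)]$. This is a contradiction.
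\end{proof}

\subsection{Proof of Theorem \ref{A}(1) and (2)}\label{s:proof12}
Let $(w,R^+)$ be any good pair and put $\tilde S=TS(w)$. We show by induction on $|R|$ that $N_w\times\tilde S\to\Omega(w)$ is an isomorphism, that $G\times\tilde S\to D$ is smooth, and that $\dim S(w)=l_{\good}(w)+\dim T^w$.

If $R^w=R$, then $\tilde S=\Omega(w)=D$ and this is clear. Otherwise let $\theta$ be the least value of $\theta_w$ on $R$, and let $x$ be the unit vector along $x_\theta$. Then $(w,x)$ is a rotation pair, and $R_L=\{\alpha\mid\theta_w(\alpha)>\theta\}$. The pair $(w,R^+\cap R_L)$ is good for $L\dot w$, and
\begin{equation}\label{levels}
N_w=NN_w^L,\qquad S(w)=N^wS^L(w),\qquad\Omega(w)=N\,\Omega^L(w)\,N .
\end{equation}
Lemma \ref{onelevel}(a) gives $\Omega(w)\cong N\times N^w\Omega^L(w)$. Since $L$ normalizes $N^w$, the conjugation maps
\[
N_w^L\times\tilde S\to N^w\Omega^L(w),\qquad L\times\tilde S\to S(w,x)
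\]
are base changes of the corresponding maps for $L\dot w$. The three claims now follow from the induction hypothesis and Lemma \ref{onelevel}. Restricting to the elements whose component in $TL_w\dot w$ lies in $L_w\dot w$, we get (1).

The conjugation map $T\times S(w)\to\tilde S$ is a base change of
\[
T\times L_w\to TL_w,\qquad(t,h)\mapsto h\,t\,w(t)^{-1}.
\]
This is an orbit map for $T\times L_w$, and it is surjective because $T=A_w\cdot(1-w)T$. Hence it is flat. If $p$ does not divide the order of $w$, then $\mathfrak t=\mathrm{Lie}\,A_w+(1-w)\mathfrak t$, and the map is smooth. The composite $G\times T\times S(w)\to G\times\tilde S\to D$ factors through the smooth surjection to $G\times S(w)$. This proves (2). \qed

It follows that $S(w)$ and $\Omega(w)$ meet the same orbits, and that the union of these orbits is open. If $\CO$ is one of them, flatness gives
\begin{equation}\label{dim}
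\dim(S(w)\cap\CO)=\dim S(w)-\codim_D\CO .
\end{equation}

\begin{example}\label{ex}
Let $G=\mathrm{PGL}_2$, $p=2$ and $w\ne1$. Then $S(w)$ is the line of matrices $\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. For $c\ne0$, the orbit $\mathrm{tr}^2=c\det$ meets it in the double point $a^2=c$. So transversality in the sense of tangent spaces needs a condition on $p$, here and in \cite[Theorem 1.2(2)]{Du}.
\end{example}

\section{Slices of arbitrary orbits}

An irreducible subvariety $Z\subset D$ is \emph{isospectral} if the characteristic polynomial in some faithful representation of $\tilde G$ is constant on $Z$. The same then holds in every representation. Indeed, any representation is a subquotient of a sum of tensor products of the faithful one and its dual, so its eigenvalues on $Z$ lie in a finite set. We will prove the following.

\begin{proposition}\label{main}
Let $Z\subset D$ be closed, irreducible, $G$-stable and isospectral. Then $Z$ contains a dense orbit $\CO$, and there is a good pair $(w,R^+)$ such that $\CO$ meets $\Omega(w)$ and $\codim_DZ=\dim S(w)$.
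\end{proposition}

Theorem \ref{A}(3) follows by taking $Z=\overline\CO$ and using \eqref{dim}. Corollary \ref{B} follows by induction on the dimension of closed $G$-stable subsets.

In \S4.1 and \S4.2, the group $G$ is semisimple and $Z$ is as in the proposition. Every $s\in Z(K)$ has its characteristic polynomial in $\Bk[X]$. So $s$ generates a bounded subgroup, and its fixed set $F\subset\CX$ is nonempty.

\subsection{Angles at fixed points}
A \emph{normal pair} for $s$ is a point $f\in F$ together with a direction $v$ at $f$ which makes an angle at least $\pi/2$ with every segment $[f,f']\subset F$. If $y\notin F$ and $f$ is the point of $F$ nearest to $y$, then $f$ and the direction of $[f,y]$ form a normal pair.

\begin{proposition}\label{extremal}
Let $s\in Z(K)$ with $F\ne\CX$. Then $\angle(v,sv)$ attains a minimum $\phi>0$ on the set of normal pairs. Moreover, $Z$ meets $\Omega(w,x)$ for some rotation pair of angle $\phi$.
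\end{proposition}

\begin{proof}
\emph{Step 1: the minimum is attained.} Let $f\in F$ lie in the closure of an alcove $C$. After conjugating by $G(K)$, we may assume by (B2) that
\begin{equation}\label{ni}
C\subset V,\qquad s=ni,\qquad n\in N_D(T)(K),\quad i\in I_C .
\end{equation}
Let $w\in W_D$ be the image of $n$. Then $sv=wv$ for every direction $v$ pointing from $f$ into $\overline C$.

The retraction of $\CX$ onto $V$ centered at $C$ preserves distances to points of $\overline C$. It sends the cells of $F$ to cells of the barycentric subdivision of $V$. So $v$ is normal if and only if it makes no acute angle with the tangent cones at $f$ of certain of these cells. The cells of $V$ have only finitely many tangent cones, viewed as cones in $V$. Hence the normal directions into $\overline C$ form a compact subset of the unit sphere, taken from a finite list. As $W_D$ is finite, the set of all values $\angle(v,sv)$ is compact. It does not contain $0$, since a direction fixed by $s$ points into $F$.

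Applying the comparison inequality at the nearest point of $F$, we get
\begin{equation}\label{hoffman}
d(y,sy)\ge2\sin(\phi/2)\,d(y,F)\qquad\text{for all }y\in\CX .
\end{equation}

\emph{Step 2: an invariant geodesic.} Let $(f,v)$ attain the minimum, and suppose that $\phi<\pi$. In the space of directions at $f$, let $c:[0,\phi]\to\Sigma_f\CX$ be the geodesic from $v$ to $sv$. Extend it to $\BR$ by $c(a+\phi)=sc(a)$. Let $\omega$ be the angle between the two pieces of $c$ which meet at $sv$. The distance from $c(\phi-\epsilon)$ to $c(\phi+\epsilon)$ is $2\epsilon\sin(\omega/2)+o(\epsilon)$. Therefore
\[
\phi_\epsilon:=\angle(c(\epsilon),sc(\epsilon))\le\phi-2\epsilon\bigl(1-\sin(\omega/2)\bigr)+o(\epsilon).
\]
Let $y$ be the point at a small distance $r$ from $f$ in the direction $c(\epsilon)$. Then $d(y,sy)=2r\sin(\phi_\epsilon/2)$. The direction $c(\epsilon)$ makes an angle at least $\pi/2-\epsilon$ with every segment $[f,f']\subset F$. So $d(y,F)\ge r\cos\epsilon$, by the CAT(0) law of cosines. Now \eqref{hoffman} gives
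\[
\sin(\phi_\epsilon/2)\ge\sin(\phi/2)\cos\epsilon .
\]
Comparing first order terms and using $\phi<\pi$, we get $\omega=\pi$. Thus $c$ is a local geodesic in a CAT(1) space. Its restriction to any interval of length less than $\pi$ is a geodesic.

\emph{Step 3: the rotation pair.} If $\phi<\pi$, choose $\eta>0$ such that $\phi+\eta<\pi$ and $c([0,\eta])$ points into one closed alcove $\overline C$. Arrange \eqref{ni}. Then $c(a)$ and $c(a+\phi)=wc(a)$ are directions in $V$ for $0\le a\le\eta$. By convexity, $c([0,\phi+\eta])$ is an arc of the unit circle in a plane $\Pi\subset V$, and $w$ rotates $\Pi$ through $\phi$. Choose $x\in c([0,\eta])$ on no root hyperplane other than those containing $\Pi$.

If $\phi=\pi$, take $x=v$, choose $C$ so that $x$ points into $\overline C$, and arrange \eqref{ni}. Then $wx=-x$. In both cases $(w,x)$ is a rotation pair of angle $\phi$, and $x$ points from $f$ into $\overline C$.

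\emph{Step 4: specialization.} The affine map $n$ is rational and fixes $f$. So it fixes a rational point $f'$ in the open facet of $f$. Choose $e$ with $ef'\in X_*(T)$. Put $\fko'=\Bk[[\varpi^{1/e}]]$ and $h=(ef')(\varpi^{1/e})$. Since $nf'=f'$, we have $hnh^{-1}\in T(\fko')\dot w$.

If $\alpha+j>0$ on $C$, then $hU_\alpha(\varpi^j\fko)h^{-1}\subset U_\alpha(\varpi^{j+\alpha(f')}\fko')$, and $j+\alpha(f')\ge0$. If equality holds, then $\alpha+j$ vanishes at $f$, and so $\alpha(x)\ge0$. Hence $hih^{-1}$ lies in $G(\fko')$ and its reduction lies in $P(x)$. So $hsh^{-1}$ is an $\fko'$-point of $D$ whose reduction lies in $\dot wP(x)\subset\Omega(w,x)$. This reduction lies in $Z$, because $Z$ is closed and $G$-stable.
\end{proof}

Until the end of \S4.2, assume that $Z$ meets $\Omega(w,x)$ for some rotation pair. Fix such a pair whose angle $\theta$ is \emph{least}, and put $\kappa=2\sin(\theta/2)$. We keep the notation of \S3.1.

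\begin{corollary}\label{turn}
Let $s\in Z(K)$ and $y\notin F$.

(a) Every normal pair for $s$ satisfies $\angle(v,sv)\ge\theta$.

(b) We have $\tau_s(y)\ge\theta$.

(c) If $\tau_s(y)=\theta$, then $d(y,sy)=\kappa\,d(y,F)$. Moreover, the direction from $y$ to the nearest point $f\in F$ is the midpoint of the directions from $y$ to $s^{-1}y$ and to $sy$.
\end{corollary}

\begin{proof}
Part (a) is immediate from the proposition. The triangles with vertices $f,y,s^{\pm1}y$ are isosceles. Their comparison angle $\beta$ at $y$ satisfies
\[
\cos\beta=\frac{d(y,sy)}{2\,d(y,F)}\ge\sin(\theta/2)
\]
by \eqref{hoffman}. Hence
\[
\angle_y(s^{-1}y,sy)\le\angle_y(s^{-1}y,f)+\angle_y(f,sy)\le2\beta\le\pi-\theta .
\]
This proves (b), and the case of equality gives (c).
\end{proof}

\subsection{Consequences of minimality}
We need two lemmas.

\begin{lemma}\label{far}
Let $z\in V$, and let $w'\in W_D$ preserve the roots of $L(z)$. Let $s=um$ with $u\in N(z)(K)$ and $m\in L(z)(K)\dot w'$. Let $y\in\CX_{L(z)}$ and $y_r=y+rz$. For $r\gg0$ we have $s^{-1}y_r=m^{-1}y_r$, and the segments $[y_r,sy_r]$ and $[y_r,my_r]$ agree near $y_r$.
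\end{lemma}

\begin{proof}
An apartment of $\CX_{L(z)}$ containing $y$ and $my$ also contains $y_r$ and $my_r=my+rw'z$. By (B3), $u$ fixes a neighbourhood of $y_r$ in this apartment. So $s^{-1}y_r=m^{-1}y_r$, and $[y_r,sy_r]=u[y_r,my_r]$ has the stated property.
\end{proof}

\begin{lemma}\label{bruhat}
Let $g\in\overline{\Omega(w,x)}$, and view $x$ as a direction at $o$. If $\angle(x,gx)\ge\theta$, then $g\in\Omega(w,x)$.
\end{lemma}

\begin{proof}
Choose a positive system for which $x$ is dominant. Then $g\in P\dot vP$, where $v$ is obtained from an element of $W_Lw$ by a chain of steps $v'\mapsto s_\beta v'$ with $\beta>0>v'^{-1}\beta$. Such a step increases $\langle x,v'x\rangle$ by
\[
-\beta(v'x)\langle x,\beta^\vee\rangle\ge0 .
\]
This quantity vanishes only if $\beta$ or $v'^{-1}\beta$ lies in $R_L$, and then the double coset does not change. The lemma follows, since $\angle(x,gx)=\angle(x,vx)$ and $\angle(x,wx)=\theta$.
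\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $s=um$ be a $K$-point of $Z\cap S(w,x)$, with $u\in N^w(K)$ and $m\in L(K)\dot w$.

(a) The element $m$ has a fixed point in $\CX$.

(b) If $m$ is a $\Bk$-point, then $u\in N^w(\fko)$.

(c) Suppose that $s$ is a $\Bk$-point, and that $m\in\Omega^L(w')$ for a good pair $(w',R_L^+)$ of $L\dot w$. Put $R^+=R_L^+\cup\{\alpha\mid\alpha(x)>0\}$. Then $(w',R^+)$ is a good pair for $D$, and
\[
s\in\Omega(w'),\qquad\dim S(w')=\dim N^w+\dim S^L(w').
\]
\end{proposition}

\begin{proof}
(a) Suppose not. By (B1), $m$ translates a line $\gamma\subset\CX_L$. The space $\CX_L$ has $\Pi$ as a direct factor. On this factor $m$ acts with linear part $w$, so as a rotation through $\theta$ about a point. Hence $\gamma$ projects to that point. On the Euclidean space $\gamma+\Pi$, the element $m$ acts as the product of a translation and this rotation. By \eqref{average}, we have $\tau_m(y+rx)<\theta$ for $y\in\gamma$ and $r>0$. By Lemma \ref{far}, the same holds for $\tau_s$ when $r\gg0$. This contradicts Corollary \ref{turn}(b).

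(b) The element $m$ fixes $o$ and acts on $o+\Pi$ as $w$. Let $y=o+rx$ with $r\gg0$. By Lemma \ref{far}, we have $d(y,sy)=\kappa r$, and the directions from $y$ to $s^{\pm1}y$ are those of $w^{\pm1}x-x$. The angle between them is $\pi-\theta<\pi$, and their midpoint is $-x$. Let $f\in F$ be nearest to $y$. Corollary \ref{turn}(c) shows that $d(f,y)=r$, and that $[y,f]$ starts in the direction $-x$. So $[f,y]$ followed by $y+\BR_{\ge0}x$ is a geodesic ray. At time $a\ge r$ it passes through $o+ax$.

Write $f=ny_0$ with $n\in N(K)$ and $y_0\in\CX_L$. The ray $a\mapsto n(y_0+ax)$ starts at $f$ and equals $y_0+ax$ for $a\gg0$. It is asymptotic to the previous ray, so the two coincide. It follows that $y_0=o$ and $y=n(o+rx)$.

Put $s'=n^{-1}sn$. Then $s'$ fixes $o$, and $o$ is its fixed point nearest to $o+rx$. So $s'\in D(\fko)$, and $(o,x)$ is a normal pair for $s'$. By Corollary \ref{turn}(a), the reduction $g$ of $s'$ satisfies $\angle(x,gx)\ge\theta$. As $s'\in\Omega(w,x)(K)$, Lemma \ref{bruhat} gives $g\in\Omega(w,x)$. Hence $s'$ is an $\fko$-point of $\Omega(w,x)$. By Lemma \ref{onelevel}(a), its two components in $N\times S(w,x)$ are $\fko$-points. These components are $n^{-1}$ and $s$.

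(c) Since $w'\in W_Lw$, it acts on $\Pi$ as $w$ does. So $\theta$ is an angle of $w'$. Let $\theta'$ be the least angle of $w'$ on $V$, and suppose that $\theta'<\theta$.

Choose $0\ne x'\in V_{w'}^{\theta'}$ which is positive on all $\alpha\in R_L^+$ with $\theta_{w'}(\alpha)=\theta'$. The remaining roots in $R_L^+$ vanish on $V_{w'}^{\theta'}$. Let $z=x+\epsilon x'$ with $\epsilon>0$ small. The roots of $L(z)$ are the $\alpha\in R_L$ with $\theta_{w'}(\alpha)>\theta'$, so they are preserved by $w'$. Moreover $P(z)\supset NP^L_{w'}$. Hence $s\in P(z)\dot w'P(z)$. So $s$ is conjugate to some $u'm'\in Z$ with $u'\in N(z)$ and $m'\in L(z)\dot w'$.

By Lemma \ref{far}, the turning angle of $u'm'$ at $o+rz$, for $r\gg0$, is the turning angle of $w'$ at $z$. By \eqref{average} it is less than $\theta$. This contradicts Corollary \ref{turn}(b).

Thus $\theta$ is the least angle of $w'$, and $\theta_{w'}(\alpha)=\theta$ for all $\alpha\notin R_L$. Take vectors which show that $(w',R_L^+)$ is good, and replace $x_\theta$ by $x+\epsilon x_\theta$. The new vectors show that $(w',R^+)$ is good. Since $w'x=wx$, the formulas \eqref{levels} hold for $w'$, and they give the last assertions.
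\end{proof}

\subsection{Proof of Proposition \ref{main}}
We argue by induction on $\dim G$, for all $\tilde G$ and $D$ at once.

\emph{Case 1: the connected center $C$ of $G$ is nontrivial.} Let $Z'$ be the closure of the image of $Z$ in $D/C$. It is isospectral. By induction it has a dense orbit $\CO'$ and a good pair $(w,R^+)$ as in the proposition. Choose $g\in Z$ lying over $\CO'$. Let $\delta$ be the action of $g$ on $C$, and choose $j\ge1$ with $g^j\in G$. For $c\in C$ we have
\[
(cg)^j=\nu(c)g^j,\qquad\nu(c)=c\,\delta(c)\cdots\delta^{j-1}(c).
\]
The factors $\nu(c)$ and $g^j$ commute. As $Z$ is isospectral, $\nu(c)$ takes finitely many values when $cg\in Z$. The subtorus $(1-\delta)C$ has finite index in $\ker\nu$. So $Z\cap Cg$ is a finite union of $C$-orbits, each of dimension $\dim C-\dim C^\delta$.

The part of $Z$ over $\CO'$ is therefore a finite union of $G$-orbits. One of them is dense in $Z$, and $\codim Z=\codim Z'+\dim C^\delta$. The pair $(w,R^+)$ is also good for $D$. Passing from $D/C$ to $D$ replaces $\Omega(w)$ by its preimage and adds $\dim C^\delta$ to $\dim S(w)$. This settles Case 1.

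\emph{Case 2: $G$ is semisimple and $Z$ meets no $\Omega(w,x)$.} By Proposition \ref{extremal}, every $s\in Z$ acts trivially on $\CX$. So it normalizes every Borel subgroup. Two such elements differ by an element of the finite center of $G$. Hence $Z$ is a point. This point normalizes $T$, and its image $w\in W_D$ acts trivially on $V$. Then $S(w)=\Omega(w)=D$, as required.

\emph{Case 3: $G$ is semisimple and $Z$ meets some $\Omega(w,x)$.} Take $(w,x)$ of least angle. Then $L\ne G$. By Lemma \ref{onelevel}(a), the set $Z\cap S(w,x)$ is nonempty. Let $Y$ be an irreducible component of it. Then $Y$ is stable under $L$. By Lemma \ref{onelevel}(b), the set $G\cdot Y$ is dense in $Z$, and
\[
\codim_{S(w,x)}Y=\codim_DZ .
\]
Let $\rho:Y\to L\dot w$ be the projection, and let $Z_L$ be the closure of its image.

A nonconstant regular function on an irreducible variety has a pole at some place of some curve. So it takes a value outside $\fko$ at some $K$-point. We use this twice.

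First, by Proposition \ref{key}(a), the element $\rho(s)$ generates a bounded subgroup for every $s\in Y(K)$. Its characteristic polynomial therefore has coefficients in $\fko$. So these coefficients are constant on $Y$, and $Z_L$ is isospectral.

Second, by Proposition \ref{key}(b), the coordinates of $u$ are constant on each irreducible component of each fiber of $\rho$. So the fibers are finite, and $\dim Y=\dim Z_L$. We obtain
\begin{equation}\label{codim}
\codim_DZ=\dim N^w+\codim_{L\dot w}Z_L .
\end{equation}

By induction, $Z_L$ has a dense $L$-orbit $\CO_L$. It meets $\Omega^L(w')$ for a good pair with $\dim S^L(w')=\codim_{L\dot w}Z_L$. The set $\rho(Y)$ is constructible, dense and $L$-stable, so it contains $\CO_L$. Choose $s\in Y$ with $\rho(s)\in\CO_L\cap\Omega^L(w')$. The $L$-orbit of $s$ has dimension at least $\dim\CO_L=\dim Y$, so it is dense in $Y$. Hence the $G$-orbit of $s$ is dense in $Z$. By Proposition \ref{key}(c) and \eqref{codim}, we have $s\in\Omega(w')$ and $\dim S(w')=\codim_DZ$. \qed

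\begin{remark}\label{fixed}
The connected group $A_w$ acts on $S(w)\cap\CO$. If this set is finite, it lies in the fixed locus
\[
S(w)^{A_w}=\bigl(U^w\cap Z_G(A_w)\bigr)A_w\dot w .
\]
This locus is contained in the braid slice of \cite[\S4.1]{Du}. So Theorem \ref{A}(3) holds for that slice as well.
\end{remark}

\section{Applications to strata}

From now on $D=G$. Fix a Borel subgroup $B=TU$. Let
\[
\fkG=\{(h,B')\in G\times\CB\mid h\in B'\},
\]
with its natural maps $\pi:\fkG\to G$ and $\mu:\fkG\to T$. The fiber of $\mu$ over $t$ is $\fkG_t=G\times^BtU$. Put $\BS=\mathrm{Sym}(X^*(T)\otimes\Ql)$, so that
\[
\BS=H^*_G(\CB)=H^*_G(\fkG_t).
\]
We identify $H^*(\CB)$ with the coinvariant algebra in every characteristic.

By (S1), there is a unique submodule $\CE(g)\subset\BS^{d_g}$ isomorphic to $E(g)$. It depends only on the stratum of $g$. It pairs perfectly with $E(g)\subset H_{2d_g}(\CB)$, and the other isotypic components of $\BS^{d_g}$ pair trivially with $E(g)$.

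\subsection{Two lemmas on cohomology}
Let $(w,R^+)$ be a good pair, where $R^+$ is the positive system of $B$. Let $Y=G\times^B\Omega(w)$. This is the variety of pairs $(h,B_1)$ such that the relative position of $B_1$ and $hB_1h^{-1}$ lies in $W(R^w)w$. By \S\ref{s:proof12}, the map $Y\to G$ is smooth, and its image is $G\cdot\Omega(w)$. Let $\fkM=Y\times_G\fkG$, and let $\fkM_t$ be its fiber over $t\in T$. It maps to $\CB$ by $(h,B_1,B')\mapsto B'$.

\begin{lemma}\label{constant}
The kernel of $H^*(\CB)\to H^*(\fkM_t)$ is independent of $t$ and of $\Bk$.
\end{lemma}

\begin{proof}
Choose $\ell$ different from the characteristics to be compared, and work over $\mathbb Z[1/\ell]$. The map $f:\fkM\to T$ is smooth, as one checks on geometric fibers. We claim that the sheaves $R^if_!\Ql$ are lisse. It is enough to prove this on each piece of a stratification of $\fkM$.

Put $B_2=hB_1h^{-1}$. Fix the relative position $v$ of $(B',B_1)$, which is also that of $(B',B_2)$, and the relative position $y$ of $(B_1,B_2)$. Let $H$ be the scheme of all triples $(B',B_1,B_2)$ in these positions. The corresponding piece of $\fkM$ is a torsor over $T\times H$ under the unipotent radical of $B'\cap B_1$.

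We subdivide $H$ as in \cite{De,Cu}. Choose a reduced word for $v$. There is a unique gallery of that type from $B'$ to $B_2$. Fix the relative positions of $B_1$ and the members of this gallery. Each new member lies in a projective line with two sections, namely the previous member and the point closest to $B_1$. These sections are equal or disjoint. So each piece of $H$ is an iterated fibration over the scheme of pairs $(B',B_1)$ in position $v$. Each step is an isomorphism, or a $\mathbb P^1$-bundle with one section or two disjoint sections removed. The scheme of pairs is an affine space bundle over $\CB$, and $\CB$ is paved by affine spaces. For all these fibrations, the direct images with compact support are Tate twists of constant sheaves. The claim follows.

By Poincar\'e duality, the sheaves $R^if_*\Ql$ are lisse and commute with base change. A polynomial in the Chern classes on $\CB$ gives a section of one of them, up to twist. The base $T$ over $\mathbb Z[1/\ell]$ is connected. So this section vanishes at all geometric points or at none.
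\end{proof}

Let $\CO$ be the orbit of $g$, let $d=d_g$, and let $t\in T$ be conjugate to the semisimple part of $g$. By (S1), the preimage in $\fkG_t$ of the orbit of $g'$ has codimension $d_{g'}$. Hence $\pi^{-1}(\overline\CO)\cap\fkG_t$ has codimension $d$. Its components of this codimension have the form $G\times^B\overline\CV$, where $\CV$ is a component of $\CO\cap tU$. Let $\CE_t\subset\BS^d$ be the span of their equivariant classes. The next lemma is a form of the theorem of Joseph and Hotta \cite{Jo,Ho}.

\begin{lemma}\label{joseph}
We have $\CE(g)\subset\sum_t\CE_t$.
\end{lemma}

\begin{proof}
We first show that the sum is stable under $W$. Let $\chi:G\to T/W$ and $q:T\to T/W$ be the quotient maps. Since $\chi\pi=q\mu$, the equivariant direct image $R^{2d}\chi_*(\pi_*\Ql)$ is $\BS^d\otimes q_*\Ql$. Springer's action of $W$ on $\pi_*\Ql$ induces the diagonal action on this sheaf. Indeed, this is true where $W$ acts freely on $T$, and an endomorphism of the sheaf is determined on a dense open set. The stalk at $\chi(g)$ is
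\[
H_G^{2d}\bigl(\chi^{-1}\chi(g),\pi_*\Ql\bigr)=\bigoplus_t\BS^d .
\]
The image in it of the cohomology with supports in $\overline\CO$ is $\bigoplus_t\CE_t$. This image is $W$-stable, and the summation map to $\BS^d$ is $W$-equivariant.

By (S1), the map $\fkG_t\to G$ is semismall and $\dim\CO+2d=\dim\fkG_t$. By the decomposition theorem \cite{BM}, the complex $\mathrm{IC}(\overline\CO)$ is a direct summand of the direct image of $\Ql[\dim\fkG_t]$. The canonical map $\Ql\to\mathrm{IC}(\overline\CO)[-\dim\CO]$ then gives a class in $H^{2d}(\fkG_t)$. It is supported over $\overline\CO$, and its restriction to the fiber over $g$ is nonzero. So $\sum_t\CE_t$ pairs nontrivially with $E(g)$. Being $W$-stable, it contains $\CE(g)$.
\end{proof}

\subsection{A criterion for nonemptiness}
Let $Q=MU_Q\supset B$ be a parabolic subgroup, with Levi subgroup $M\supset T$. Let $w\in W_M$ form a good pair with the positive roots of $M$. Let $X=M\cdot\Omega^M(w)$ be the union of the $M$-orbits meeting $\Omega^M(w)$. It is open in $M$.

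\begin{proposition}\label{criterion}
There is an ideal $J\subset\BS$, independent of $\Bk$, such that the orbit of $g\in G$ meets $XU_Q$ if and only if $\CE(g)\not\subset J$.
\end{proposition}

\begin{proof}
Choose $\lambda\in X_*(T)$ with $Q=P(\lambda)$ and $M=L(\lambda)$. Let $\CB^M$ be the flag variety of $M$, and define $Y$ and $\fkM_t$ for the group $M$. The torus $\mathbb G_m$ acts trivially on these varieties through $\lambda$. Let $J$ be the kernel of
\[
\BS\to H^*_{\mathbb G_m}(\CB^M)=H^*(\CB^M)[\hbar]\to H^*(\fkM_t)[\hbar].
\]
By Lemma \ref{constant}, it is independent of $t$ and $\Bk$.

Suppose that $\CE(g)\not\subset J$. By Lemma \ref{joseph}, the class of some $G\times^B\overline\CV\subset\fkG_t$ is not in $J$. So this subvariety meets the image of the map
\[
\fkM_t\to\fkG_t,\qquad(m,B_1,B')\mapsto(m,B'U_Q).
\]
After conjugating by $M$, we find that $\overline\CV$ meets $X$. Now $\overline\CV\subset Q$, and $XU_Q$ is open in $Q$. Hence $\CV$ meets $XU_Q$, and so does the orbit of $g$.

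Conversely, let $g\in XU_Q$ and $m=\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}\in X$. Choose $\xi\in\CE(g)$ and a component $\Gamma$ of $\CB_g$ of dimension $d_g$ with $\int_\Gamma\xi\ne0$. The limit of $\lambda(a)\Gamma$ is a $\mathbb G_m$-stable cycle in $\CB_m$ with the same homology class in $\CB$. So the image of $\xi$ in $H^*_{\mathbb G_m}(\CB_m)$ is not $\hbar$-torsion. By the localization theorem, its restriction to the fixed locus of $\CB_m$ is nonzero.

The fixed locus of $\CB$ is a disjoint union of copies of $\CB^M$. On each copy, $\xi$ restricts to the class of $v\xi$ for some $v\in W$. Hence some $v\xi$ is nonzero in $H^*_{\mathbb G_m}(\CB^M_m)$. Choose a point $(m,B_1)\in Y$. Then $\CB_m^M$ is the disjoint union, over $t$, of the fibers of $\fkM_t\to Y$ at this point. So $v\xi\notin J$, while $v\xi\in\CE(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
(1) For $S(w)$, apply Proposition \ref{criterion} with $Q=G$.

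Let $G_y$ be the union of the orbits meeting $ByB$. For a simple reflection $s$, the multiplication rules for Bruhat cells give
\[
G_y=G_{sys}\ \text{ if }l(sys)=l(y),\qquad G_y=G_{sy}\cup G_{sys}\ \text{ if }l(sys)=l(y)-2 .
\]
We use three results of \cite[\S\S3.1--3.2]{GP}. Any element can be brought to minimal length in its class by steps $y\mapsto sys$ which do not increase the length. The minimal length elements of $W$ are exactly the minimal length elements of the elliptic classes of standard parabolic subgroups $W_M$. Any two minimal length elements of such an elliptic class are connected by steps which preserve the length.

By induction on the length, we may therefore assume that $y$ has minimal length in an elliptic class of $W_M$. Choose $w$ in this class forming a good pair with the positive roots of $M$. By \cite[Proposition 5.4]{HN}, the element $w$ also has minimal length. Since $w$ fixes no root of $M$, we have $BwB=\Omega^M(w)U_Q$. Thus
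\begin{equation}\label{Gy}
G_y=G_w=G\cdot(XU_Q),
\end{equation}
and Proposition \ref{criterion} applies. None of these reductions depends on $\Bk$.

(2) By (1) and (S1), the orbits of least dimension in $G_y$ make up a nonempty set of strata which does not depend on $\Bk$. If one of these strata contains a unipotent orbit in some characteristic, that orbit is $\Phi(\CC)$, by (S3). By (S2), any two of these strata contain unipotent orbits in a common characteristic. So there is only one such stratum. By (S2) and the definition in (S3), it is ${}'\Phi(\CC)$.

(3) Let $M=Z_G(A_w)$. Then $w$ is elliptic in $W_M$, and it forms a good pair with the roots of $M$ that lie in $R^+$. Choose $B$ containing the corresponding root subgroups and making $M$ a standard Levi subgroup. With respect to $B$, the element $w$ has minimal length in $\CC$, and \eqref{Gy} holds. Moreover $S^M(w)=S(w)^{A_w}$, and $X$ is the union of the $M$-orbits meeting this set.

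The closure of every orbit in $G_w$ meets $X$, and $X\subset G_w$. So an orbit of least dimension in $G_w$ itself meets $X$. By (2), every orbit in $\Sigma$ therefore meets $S(w)$. The intersection is finite by (S4) and \eqref{dim}.

Conversely, suppose that $S(w)\cap\CO$ is finite and nonempty. By Remark \ref{fixed}, the orbit $\CO$ meets $X$, so it lies in $G_w$. By \eqref{dim} and (S4), it has the same dimension as the orbits in $\Sigma$. Hence $\CO\subset\Sigma$, by (2). \qed

\end{document}
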